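\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{finitethm}{Theorem \ref{finite}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
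\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\MainStatement}{Let $Y$ be a spherical $3$-manifold whose first homology has odd order, and let $K\subset Y$ be a knot. Then $K$ is arithmetic if and only if one of the following holds.
\begin{enumerate}
\item $Y=S^3$, and $Y-K$ is the figure-eight knot complement.
\item $Y$ is $L(5,1)$ or the Seifert space $(S^2,(2,1),(3,2),(3,-1))$, and $Y-K$ is the figure-eight sister.
\item $Y=L(5,2)$, and $Y-K$ is the double cover of the figure-eight knot complement.
\end{enumerate}
In particular, the Poincar\'e homology sphere contains no arithmetic knot.}

\newcommand{\FiniteStatement}{Up to homeomorphism, there are only finitely many pairs $(Y,K)$ in which $Y$ is a spherical $3$-manifold not of octahedral type and $K$ is a knot whose complement covers a Bianchi orbifold.}

\title{Arithmetic knots in spherical $3$-manifolds}
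\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the arithmetic knots in spherical $3$-manifolds with first homology of odd order. Exactly four such manifolds contain one, and the Poincar\'e homology sphere is not among them. This answers a question of Baker and Reid. We also show that only finitely many lens spaces and prism manifolds contain a knot whose complement covers a Bianchi orbifold.
\end{abstract}

\maketitle

\section{Introduction}

A knot in a closed orientable $3$-manifold is \textit{arithmetic} if its complement is an arithmetic hyperbolic manifold. The first example was found by Riley, who represented the figure-eight knot group as a subgroup of index $12$ in a Bianchi group \cite{Riley}. Reid proved that $S^3$ contains no other \cite{Reid}. Baker and Reid extended his theorem to lens spaces of odd order, where arithmetic knots occur only in order five, and they asked whether the Poincar\'e homology sphere contains an arithmetic knot \cite{BR02}.

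A negative answer is predicted by their conjecture that the only integral homology spheres containing arithmetic knots are the $1/n$-surgeries on the figure-eight \cite{BR05}. In \cite{BR13} they obtained further restrictions on one-cusped arithmetic manifolds. To the best of our knowledge, that work reduces the question about the Poincar\'e sphere to the field $\QQ(\sqrt{-3})$ and leaves this case open. Our main result answers the question, and treats all spherical $\ZZ/2$-homology spheres at once. Homeomorphisms are not required to preserve orientation.

\begin{mainthm}\MainStatement\end{mainthm}

The cases in which $\pi_1Y$ is trivial or cyclic are those of \cite{Reid} and \cite{BR02}. The new cases are the two infinite families of tetrahedral and icosahedral manifolds. If $H_1(Y)$ has even order, an arithmetic knot complement in $Y$ need not cover a Bianchi orbifold. For those that do, we prove the following.

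\begin{finitethm}\FiniteStatement\end{finitethm}

Section \ref{examples} describes the knots that appear in Theorem \ref{main}. Section \ref{basic} places the group $\Gamma$ of the knot inside a Bianchi group, with meridian $z\mapsto z+m$ and $|m|\le6$. If the cusp of the Bianchi orbifold has no rotation of order three, then the whole Bianchi group acts on the universal cover of $Y$. In Section \ref{otherfields} we use this action to exclude every field but $\QQ(\sqrt{-3})$. We claim no novelty for that conclusion (cf.~\cite{BR13}), and give a short proof for completeness.

Section \ref{congruence} reduces $\Gamma$ modulo the divisors of $m$, and concludes that $m$ divides $2\sqrt{-3}$ in the setting of Theorem \ref{main}. This technique comes from \cite{Reid} and \cite{BR02}; it is also combined with the Six Theorem in \cite[\S3]{Mixed}. It does not dispose of the Poincar\'e sphere, whose fundamental group maps onto $A_5\cong\PSL(\FF_4)$, the full reduction of the Bianchi group modulo $2$. So it gives no obstruction to $m=2$.

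The main new argument is in Section \ref{markings}. The meridians of $K$ single out one of three directions at each ideal vertex of the tiling of $\HH$ by regular ideal tetrahedra. We show that for $|m|\le2$, unless $Y-K$ has minimal volume, the directions at the two ends of an edge are never aligned. Exactly six choices of directions on the whole tiling obey this rule, and all six are defined modulo $2$. This forces the image of $\Gamma$ in $A_5$ into a dihedral group (Theorem \ref{short}). Section \ref{remaining} completes the proofs, and Section \ref{questions} records what is left open.

\section{Definitions and existing examples}\label{examples}

For square-free $d>0$, let $\OO_d$ be the ring of integers of $\QQ(\sqrt{-d})$. The \textit{Bianchi group} is $B_d=\PSL(\OO_d)$, and the \textit{Bianchi orbifold} is $\HH/B_d$. A cusped hyperbolic $3$-manifold is arithmetic if it is commensurable with a Bianchi orbifold. All covers of Bianchi orbifolds below have finite degree.

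The finite Dehn fillings in the following examples are taken from the classification of Martelli and Petronio \cite{MP}, where $E=N(1,2)$ and $S=N(1,-4)$.

\begin{example}\label{eight}
Let $\omega=e^{2\pi i/3}$. The matrices $\mat1101$ and $\mat10{-\omega}1$ generate a subgroup of index $12$ in $B_3$, and its quotient is the figure-eight knot complement $E$ \cite{Riley}. The translation by $1$ is a meridian, and the translation by $2\sqrt{-3}$ is a null-homologous longitude. By complex conjugation, the same holds with $\omega^2$ in place of $\omega$. The only filling of $E$ with finite fundamental group is $S^3$.
\end{example}

\begin{example}\label{sister}
The figure-eight sister $S$ is commensurable with $E$, and $H_1(S)=\ZZ\oplus\ZZ/5$. Its fillings with finite fundamental group are $L(5,1)$, $L(10,3)$ and $(S^2,(2,1),(3,2),(3,-1))$. The last has fundamental group $T^*\times\ZZ/5$, where $T^*$ is the binary tetrahedral group. By a theorem of Cao and Meyerhoff \cite{CM}, $E$ and $S$ are the only orientable cusped hyperbolic $3$-manifolds of their volume. So every torsion-free subgroup of index $12$ in $B_3$ has quotient $E$ or $S$.
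\end{example}

\begin{example}\label{double}
The manifolds $E$ and $S$ are once-punctured torus bundles with monodromies $\pm\mat2111$. Each has a unique double cover, and these two covers are the same bundle. It is therefore an arithmetic knot complement in $L(5,2)$, the double cover of $L(10,3)$.
\end{example}

The fundamental group $G$ of a spherical $3$-manifold is cyclic, or of prism, tetrahedral, octahedral or icosahedral type \cite{Milnor,Scott}. Groups of prism type are metabelian, with abelianization of even order. Those of the last three types are respectively
\[ (Q_8\rtimes\ZZ/3^k)\times\ZZ/n,\qquad O^*\times\ZZ/n,\qquad I^*\times\ZZ/n. \]
Here $O^*$ and $I^*$ are the binary octahedral and icosahedral groups, and $n$ is coprime to the order of the first factor. We use these consequences of the list, writing $V_4$ for the Klein four-group.

\begin{fact}\label{groups}
Let $G$ be the fundamental group of a spherical $3$-manifold.
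\begin{enumerate}
\item The Sylow $3$-subgroups of $G$ are cyclic.
\item $G$ is solvable unless it is icosahedral. In that case its abelianization has odd order, and its only non-abelian composition factor is $A_5$.
\item If $G$ maps onto $S_4$ then it is octahedral. If it is octahedral or icosahedral then it maps onto neither $V_4$ nor $A_4$.
\item If the abelianization of $G$ has odd order then its Sylow $2$-subgroups are trivial or isomorphic to $Q_8$.
\end{enumerate}
\end{fact}

\section{Basic results}\label{basic}

The results of this section are standard. The first is the starting point of \cite{Reid}.

\begin{lemma}\label{bianchi}
The complement of an arithmetic knot in a $\ZZ/2$-homology sphere covers a Bianchi orbifold. If a one-cusped manifold covers $\HH/B_d$, then $\OO_d$ has class number one.
\end{lemma}

\begin{proof}
Let $\HH/\Gamma$ be such a knot complement. By arithmeticity its traces are integral and its invariant trace field is some $k=\QQ(\sqrt{-d})$. By the homological hypothesis, $k$ is also its trace field \cite[Cor.~4.2.2]{MR}. Thus $\Gamma$ is conjugate into $\PSL(k)$, where it spans an order and so preserves an $\OO_d$-lattice $\mathcal L\subset k^2$.

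Every line $\ell\subset k^2$ is a parabolic fixed point of $\Gamma$. The ideal class of $\mathcal L\cap\ell$ depends only on the $\Gamma$-orbit of $\ell$, and every class occurs. As there is one cusp, the class number is one. So $\mathcal L$ is free and $\Gamma$ is conjugate into $B_d$. The same count, with $\mathcal L=\OO_d^2$, gives the second assertion.
\end{proof}

\begin{lemma}\label{torsion}
Suppose $\OO_d$ has class number one. Then $B_d$ contains $A_4$ if $d\ne7$, and contains $S_3$ if $d=1$ or $7$.
\end{lemma}

\begin{proof}
If $2$ splits in $\OO_d$ then $d\equiv7\pmod 8$ and some element has norm $2$, so $d=7$. For $d\neq7$, the field $k=\QQ(\sqrt{-d})$ therefore splits the rational quaternion algebra ramified at $2$ and $\infty$, and this algebra contains $T^*$. For $d=1$ or $7$ the prime $3$ is inert. So $k$ splits the algebra ramified at $3$ and $\infty$, which contains the binary dihedral group of order $12$. Finally, a finite subgroup of $\SL(k)$ preserves a lattice, and that lattice is free.
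\end{proof}

In particular, the index of a torsion-free subgroup of $B_3$, if finite, is divisible by $12$.

\begin{notation}
Write $\tau_b$ for the translation $z\mapsto z+b$. Until Section \ref{remaining}, $K$ is a knot in a rational homology sphere $Y$, and $Y-K=\HH/\Gamma$ for a torsion-free subgroup $\Gamma$ of finite index in $B_d$. The stabilizer of $\infty$ in $\Gamma$ is the group of translations by a lattice $\Lambda\subset\OO_d$. We choose $m\in\Lambda$ so that $\tau_m$ is a meridian of $K$. We let $\Delta$ be the normal closure of $\tau_m$ in $\Gamma$, and put $G=\Gamma/\Delta=\pi_1Y$.
\end{notation}

\begin{lemma}\label{six}
If $Y$ is spherical then $|m|\le6$.
\end{lemma}

\begin{proof}
Non-zero elements of $\OO_d$ have modulus at least $1$, so the open horoball of height $1$ at $\infty$ projects to an embedded cusp neighborhood. The meridian has length $|m|$ on its boundary. By the Six Theorem \cite{Agol,Lackenby}, filling along a slope of length greater than $6$ gives infinite fundamental group.
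\end{proof}

The next lemma is a form of the observation that a knot complement covers an orbifold with a non-rigid cusp regularly; see \cite{Reid} and \cite[\S9]{NR}.

\begin{lemma}\label{normal}
Suppose $\Gamma<\Gamma_0<B_d$, and let $P_0$ be the stabilizer of $\infty$ in $\Gamma_0$. Then $\Gamma_0=\Gamma P_0$. If every element of $P_0$ has the form $z\mapsto\pm z+b$, then $\Delta$ is also the normal closure of $\tau_m$ in $\Gamma_0$.
\end{lemma}

\begin{proof}
The two groups have the same parabolic fixed points, and $\Gamma$ is transitive on them. This gives the first assertion. The second follows because $P_0$ then conjugates $\tau_m$ only to $\tau_m^{\pm1}$.
\end{proof}

\section{Cusps without rotations of order three}\label{otherfields}

\begin{prop}\label{eisenstein}
If $Y$ is spherical then $d=3$.
\end{prop}

\begin{proof}
Suppose $d\ne3$. Let $P$ be the stabilizer of $\infty$ in $B_d$, and let $T<P$ be its translation subgroup. For $d=1$ the group $P$ consists of the maps $z\mapsto\pm z+b$, and otherwise $P=T$. By Lemma \ref{normal}, $\Delta$ is normal in $B_d$.

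The manifold $\HH/\Delta$ is the complement of the preimage $L$ of $K$ in the universal cover $S^3$ of $Y$. The finite group $B_d/\Delta$ acts on it, affinely on the cusp tori and preserving their meridians. So the action extends to $S^3$, and the subgroup $G$ acts freely. Every smooth action of a finite group on $S^3$ is conjugate to an orthogonal one \cite{DL}, so we may take $B_d/\Delta<\SO(4)$. Write elements of $\SO(4)$ as $x\mapsto q_1xq_2^{-1}$ with $q_1,q_2$ unit quaternions. The two factors give homomorphisms $\rho_1,\rho_2\colon B_d\to\SO(3)$ with finite image. They have four properties.

(a) \textit{Each $\rho_j$ is injective on finite subgroups.} A finite subgroup meets $\Delta$ trivially and fixes a point of $\HH$, hence of $S^3$. A point stabilizer in $\SO(4)$ projects injectively to each factor.

(b) \textit{Each $\rho_j(T)$ is cyclic.} The image of $T$ in $\SO(4)$ preserves an oriented component of $L$. If it acts faithfully on this circle then it is cyclic. If not, the circle is the fixed set of a rotation, so it is a great circle. The image of $T$ then lies in a maximal torus, which projects to a circle in each factor.

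(c) \textit{One of $\rho_1(\Gamma)$ and $\rho_2(\Gamma)$ is cyclic.} This holds for every finite subgroup of $\SO(4)$ that acts freely on $S^3$ \cite[\S4]{Scott}.

(d) \textit{The Sylow $3$-subgroups of $\rho_1(\Gamma)$ and $\rho_2(\Gamma)$ do not both have order $3$.} Otherwise a generator of a Sylow $3$-subgroup of $G$ could be written as $x\mapsto q_1xq_2^{-1}$ with both $q_j$ of order $3$. Two such quaternions are conjugate, so this element would have a fixed point.

For $j=1,2$, Lemma \ref{normal} gives
\[ F=H\cdot\rho_j(P),\qquad\text{where } F=\rho_j(B_d)\text{ and } H=\rho_j(\Gamma). \]
Suppose first that $d\ne1,7$, and choose $j$ as in (c). Then $F$ is a product of two cyclic subgroups. By (a) and Lemma \ref{torsion}, $F$ is $A_4$, $S_4$ or $A_5$. Their cyclic subgroups have order at most $3$, $4$ and $5$ respectively, which is too small.

Now let $d=1$ or $7$, and take either $j$. Since $\OO_d$ is Euclidean, $B_d$ is generated by $T$ and the involution $\sigma\colon z\mapsto-1/z$. As $\sigma\tau_1$ has order $3$, any homomorphism that kills $\tau_1$ kills $\sigma$. Hence the cyclic group $C=\rho_j(T)$ normally generates $F$. Since $F$ contains $S_3$, it is dihedral, $S_4$ or $A_5$, and $\rho_j(\tau_1)\ne1$. If $F$ is dihedral, then $C$ is not in its cyclic subgroup of index two, so $|C|=2$. In that case $F$ is generated by the involutions $\rho_j(\sigma)$ and $\rho_j(\tau_1)$, so $F=S_3$. In all cases, then, $3$ divides $|F|$ exactly once.

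We claim that $3$ divides $|H|$. If not, it divides $|\rho_j(P)|$, so $|C|=3$. Normal generation then forces $F=A_5$. The group $\rho_j(P)$ has order $3$ or $6$ and is transitive on the cosets of $H$, whose number is divisible by $3$. Since $A_5$ has no subgroup of index $3$, we get $|H|=10$, and $\rho_j(P)$ has order $6$ and acts freely on the cosets. This is impossible, because both groups contain involutions and all involutions of $A_5$ are conjugate. The claim holds for both $j$, contradicting (d).
\end{proof}

\section{Congruence conditions on the meridian}\label{congruence}

From now on $d=3$. We write $\OO=\ZZ[\omega]$ and $B=B_3$. The stabilizer of $\infty$ in $B$ consists of the maps $z\mapsto\omega^jz+b$, so Lemma \ref{normal} gives
\begin{equation}\label{index} [B:\Gamma]=3\,[\OO:\Lambda]. \end{equation}

For a non-zero ideal $\fa$, let $H(\fa)$ be the image of $\Gamma$ in $\SL(\OO/\fa)/\{\pm I\}$. Let $X(\fa)$ be the set of unimodular vectors in $(\OO/\fa)^2$, taken modulo the six units of $\OO$.

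\begin{lemma}\label{transitive}
The group $H(\fa)$ is transitive on $X(\fa)$. If $\fa$ divides $m$, then $H(\fa)$ is a quotient of $G$.
\end{lemma}

\begin{proof}
Parabolic fixed points correspond to primitive vectors of $\OO^2$ modulo units. The group $\Gamma$ is transitive on these, and they map onto $X(\fa)$. If $\fa$ divides $m$, then reduction kills $\tau_m$ and hence $\Delta$.
\end{proof}

The sets $X(\sqrt{-3})$ and $X(2)$ are the projective lines over $\FF_3$ and $\FF_4$, with their actions of $\PSL(\FF_3)\cong A_4$ and $\SL(\FF_4)\cong A_5$. Writing $D_{2n}$ for the dihedral group of order $2n$, transitivity gives
\begin{equation}\label{small}
H(\sqrt{-3})\in\{V_4,\ A_4\},\qquad H(2)\in\{\ZZ/5,\ D_{10},\ A_5\}.
\end{equation}

\begin{lemma}\label{divisors}
Suppose $Y$ is spherical.
\begin{enumerate}
\item If a prime $\fp$ of norm $q>4$ divides $m$, then $q=7$ and $H(\fp)$ is $D_8$ or $S_4$.
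\item If $3$ divides $m$, then $H(\sqrt{-3})=V_4$ and $H(3)$ acts freely on $X(3)$.
\item If $4$ divides $m$, then $H_1(Y)$ has even order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{six}, $q$ is $7$, $13$, $19$, $25$ or $31$. So $|X(\fp)|=(q^2-1)/6$ is respectively $8$, $28$, $60$, $104$ or $160$, and this number divides $|H(\fp)|$. By Fact \ref{groups}(2), $H(\fp)$ is a proper subgroup of $\PSL(\FF_q)$, and it fixes no line. By Dickson's classification \cite[II.8.27]{Huppert}, it lies in a dihedral group of order $q\pm1$, or in a copy of $A_4$, $S_4$, $A_5$ or $\operatorname{PGL}_2(\FF_5)$. For $q=7$ this leaves $D_8$ and $S_4$.

For $q>7$ it leaves only $q=19$, with $H(\fp)=A_5$ acting freely. But the subgroups of order $3$ in $\PSL(\FF_{19})$ are all conjugate, since its Sylow $3$-subgroups are cyclic. One of them is generated by $\mat\omega00{\omega^{-1}}$, which fixes the class of $(1,0)$. So $A_5$ cannot act freely.

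(2) Here $|X(3)|=72/6=12$. The kernel of $\SL(\OO/3)/\{\pm I\}\to A_4$ is the space $W$ of trace-zero matrices over $\FF_3$. The group $V_4$ acts on $W$ by its three non-trivial characters, and $A_4$ acts irreducibly. By Fact \ref{groups}(1), $H(3)\cap W$ has order at most $3$.

Suppose $H(\sqrt{-3})=A_4$. Then $H(3)\cap W$ is trivial by irreducibility, so $H(3)\cong A_4$. The normalizer of a Sylow $2$-subgroup of $\SL(\OO/3)/\{\pm I\}$ meets $W$ trivially, so it has order at most $12$. Both $H(3)$ and the subgroup $\PSL(\FF_3)$ defined by the subring $\FF_3\subset\OO/3$ are therefore such normalizers, and they are conjugate. But the latter preserves the four classes of non-zero vectors in $\FF_3^2$, so it is not transitive on $X(3)$. Hence $H(\sqrt{-3})=V_4$. It follows that $|H(3)|\le12$, so its transitive action is free.

(3) Suppose $H_1(Y)$ has odd order. Since $|X(4)|=240/6=40$, Fact \ref{groups}(4) shows that $H(4)$ contains $Q_8$. The kernel of reduction modulo $2$ is elementary abelian, so this $Q_8$ maps onto a Sylow $2$-subgroup $V_4$ of $\SL(\FF_4)$. After conjugating, we obtain $g_b\in\SL(\OO/4)$ reducing to $\mat1b01$, for each $b\in\FF_4^*$, whose squares agree up to sign and are not $\pm I$.

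Write $\operatorname{tr}g_b=2t_b$ with $t_b\in\FF_4$. By the Cayley--Hamilton theorem,
\[ -g_b^2=I+2\mat{t_b}{bt_b}0{t_b}. \]
Since $-I=I+2I$, the element $c=bt_b$ is independent of $b$, and the three $t_b$ lie in one coset of $\FF_2$. If $c\ne0$ then the $t_b$ are distinct, which is impossible. If $c=0$ then $g_b^2=-I$, which is also a contradiction.
\end{proof}

\begin{corollary}\label{twelve}
If $Y$ is spherical and $H_1(Y)$ has odd order, then $m$ divides $2\sqrt{-3}$.
\end{corollary}

\begin{proof}
None of $D_8$, $S_4$ and $V_4$ is a quotient of $G$. So $m$ is not divisible by $3$, by $4$, or by a prime other than $2$ and $\sqrt{-3}$.
\end{proof}

\section{Classifying the directions of a short meridian}\label{markings}

In this section $Y$ may be any rational homology sphere. Then $H_1(\Gamma;\QQ)$ is non-zero and is spanned by the meridian, so $\tau_m$ has infinite order in homology. The goal is the following result.

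\begin{theorem}\label{short}
Suppose $|m|\le2$. Then either $H(2)$ is contained in a dihedral subgroup of order $10$ of $\SL(\FF_4)$, or $|m|=2$ and $[B:\Gamma]=12$.
\end{theorem}

Conjugating $\Gamma$ by $z\mapsto\omega^jz$ and inverting the meridian if necessary, we assume that $m$ is $1$, $\sqrt{-3}$ or $2$. For a primitive vector $v\in\OO^2$ and $b\in\OO$, define $T_v^b\in\SL(\OO)$ by
\[ T_v^b(x)=x+b\det(v,x)\,v. \]
Then $T_{(1,0)}^b$ represents $\tau_b$. We have $gT_v^bg^{-1}=T_{gv}^b$ for $g\in\SL(\OO)$, and $T_{uv}^b=T_v^{u^2b}$ for a unit $u$.

Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\SL(\OO)$, and let $\Xi$ be the $\widetilde\Gamma$-orbit of $(1,0)$. For each $\xi\in\Xi$, the element $T_\xi^m$ represents a conjugate of the meridian. Every primitive vector has a unit multiple in $\Xi$, since there is one cusp. This multiple is unique up to sign, since the stabilizer of $\infty$ in $\Gamma$ contains no rotation. We call $\xi,\eta\in\Xi$ \textit{aligned} if $\det(\xi,\eta)=\pm1$.

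\begin{lemma}\label{aligned}
If $\Xi$ contains an aligned pair, then $m=2$ and $[B:\Gamma]=12$.
\end{lemma}

\begin{proof}
We may take $\det(\xi,\eta)=1$. In the basis $\xi,\eta$ we have
\[ T_\xi^m=\mat1m01,\qquad T_\eta^m=\mat10{-m}1,\qquad \operatorname{tr}\left(T_\xi^mT_\eta^{\pm m}\right)=2\mp m^2. \]
If $m=1$ or $\sqrt{-3}$, one of these traces is $\pm1$ and $\Gamma$ has torsion. So $m=2$. Now $T_{\xi+\eta}^2=\mat{-1}2{-2}3$, and multiplying out gives
\begin{equation}\label{pants} T_\xi^2\,T_\eta^2\,T_{\xi+\eta}^2=-I. \end{equation}
Thus $T^2_{\xi+\eta}\in\widetilde\Gamma$. Write $\xi+\eta=u\zeta$, with $u$ a unit and $\zeta\in\Xi$. If $u=\pm1$, then \eqref{pants} says that $3[\tau_2]=0$ in $H_1(\Gamma)$, a contradiction. So $u^2$ is $\omega$ or $\omega^2$. Since $T_\zeta^{2u^2}\in\widetilde\Gamma$, the lattice $\Lambda$ contains both $2$ and $2u^2$, and hence all of $2\OO$. By \eqref{index} the index of $\Gamma$ is at most $12$, and by Lemma \ref{torsion} it is exactly $12$.
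\end{proof}

The group $B$ preserves a tiling $\mathcal P$ of $\HH$ by regular ideal tetrahedra, namely the $\operatorname{PGL}_2(\OO)$-translates of the one with vertices $\infty$, $0$, $1$ and $1+\omega$ (see \cite{Hatcher}). Its ideal vertices are the parabolic fixed points of $B$. Primitive vectors representing the two ends of an edge have unit determinant. So the four vertices of a tile reduce modulo $2$ to four distinct lines in $\FF_4^2$.

\begin{definition}
A \textit{marking} is a function $f$ that assigns to each ideal vertex $c$ of $\mathcal P$ a non-zero vector on the line of $\FF_4^2$ to which $c$ reduces. It is \textit{admissible} if $\det(f(c),f(c'))\ne1$ whenever $c$ and $c'$ are the ends of an edge.
\end{definition}

The group $B$ acts on markings by $(gf)(c)=g\,f(g^{-1}c)$, and this preserves admissibility. Reducing $\Xi$ modulo $2$ gives a $\Gamma$-invariant marking. The only units congruent to $1$ modulo $2$ are $\pm1$, so this marking is admissible if $\Xi$ has no aligned pair.

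A marking may take different values at vertices that are congruent modulo $2$. The next result shows that an admissible marking never does.

\begin{prop}\label{sixmarkings}
There are exactly six admissible markings. The stabilizer in $B$ of each is the preimage of a dihedral subgroup of order $10$ of $\SL(\FF_4)$.
\end{prop}

\begin{proof}
We first show that the values $x_1,x_2,x_3$ of an admissible marking at three vertices of a tile determine its value at the fourth. The candidates are $x$, $\omega x$ and $\omega^2x$ for some $x$. Each value taken by the three non-zero numbers $\det(x,x_i)$ rules out one candidate, and different values rule out different candidates. So it suffices to show that these numbers are not all equal. If they were, we would have $x_2=x_1+sx$ and $x_3=x_1+tx$, with $s$ and $t$ distinct and non-zero. The three determinants $\det(x_i,x_j)$ would then be $\det(x,x_1)$ multiplied by $s$, $t$ and $s+t$. These are all the elements of $\FF_4^*$, so one determinant would be $1$, contrary to admissibility.

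Any two tiles are joined by a chain of tiles meeting along faces. An admissible marking is therefore determined by its values at $\infty$, $0$ and $1$. Write these as
\[ a(1,0),\qquad b(0,1),\qquad c(1,1),\qquad\text{with } a,b,c\in\FF_4^*. \]
None of $ab$, $ac$, $bc$ may equal $1$. The map $(a,b,c)\mapsto(ab,ac,bc)$ is a bijection of $(\FF_4^*)^3$, so this leaves eight triples. Two of them have $a=b=c$. For these two, the vector $(1+\omega,1)$ has determinants $a$, $\omega^2a$ and $\omega a$ with the three given vectors. That rules out every candidate at the vertex $1+\omega$. So there are at most six admissible markings.

To construct them, take $g\in\SL(\FF_4)$ of order $5$. Its trace $t$ is $\omega$ or $\omega^2$, and it permutes the five lines of $\FF_4^2$ cyclically. Every element of $\FF_4$ is a square, so we can scale a non-zero vector $x$ to have $\det(x,gx)=t$. Since $g^2=tg+I$, we then have $\det(x,g^2x)=t^2$. Thus the set $\{g^jx\}$ has one vector on each line, and no two of its members have determinant $1$. It defines an admissible marking, and so does each of its images under $\SL(\FF_4)$.

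The stabilizer of this set in $\SL(\FF_4)\cong A_5$ contains $g$. It is a proper subgroup, because $\SL(\FF_4)$ is transitive on non-zero vectors, so it is $\ZZ/5$ or $D_{10}$. Distinct images of the set give distinct markings, and there are at most six. Hence the stabilizer is $D_{10}$, and the six images give all the admissible markings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
If $\Xi$ has an aligned pair, apply Lemma \ref{aligned}. Otherwise $\Gamma$ fixes an admissible marking, and Proposition \ref{sixmarkings} applies.
\end{proof}

\begin{corollary}\label{shortest}
If $|m|=1$ then $Y-K=E$. The case $|m|=\sqrt3$ does not occur.
\end{corollary}

\begin{proof}
Normalize $m$ to be $1$ or $\sqrt{-3}$. The set $\Xi$ contains $\xi=(1,0)$ and $\eta=(0,u)$ for some unit $u$, and $u\ne\pm1$ by Lemma \ref{aligned}. So $T^1_\xi=\mat1101$ and $T^1_\eta=\mat10{-u^2}1$ generate a copy $\Gamma_E<B$ of the figure-eight knot group, as in Example \ref{eight}. If $m=1$ then $\Gamma_E<\Gamma$. Since $12$ divides $[B:\Gamma]$, the two groups are equal.

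Suppose $m=\sqrt{-3}$. By Theorem \ref{short}, $\Gamma$ lies in the preimage $\Gamma_0$ of a copy of $D_{10}$. Since $\sqrt{-3}\equiv1\pmod2$, the generators of $\Gamma_E$ are congruent modulo $2$ to elements of $\Gamma$. So $\Gamma_E$ also lies in $\Gamma_0$, with index $2$.

A rotation $z\mapsto\omega^{\pm1}z+b$ has order $3$ modulo $2$, so the stabilizer of $\infty$ in $\Gamma_0$ consists of translations. These commute with $\tau_1$, which generates $H_1(\Gamma_E)$, and together with the one-cusped group $\Gamma_E$ they generate $\Gamma_0$. Hence $\Gamma_0$ acts trivially on $H^1(\Gamma_E;\QQ)$, and the abelianization of $\Gamma_E$ extends to a homomorphism $\phi\colon\Gamma_0\to\QQ$. It kills the longitude $\tau_{2\sqrt{-3}}=\tau_m^2$, so it kills $\tau_m$. It is non-trivial on the finite-index subgroup $\Gamma$, so it gives a non-zero class in $H^1(Y;\QQ)$. This is a contradiction.
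\end{proof}

\section{Eliminating the remaining meridians}\label{remaining}

We now have everything needed for the main theorem.

\begin{theorem}\label{main}\MainStatement\end{theorem}

\begin{proof}
The listed knots are arithmetic by Examples \ref{eight}--\ref{double}. Conversely, let $K$ be arithmetic. By Lemma \ref{bianchi} and Proposition \ref{eisenstein}, we may write $Y-K=\HH/\Gamma$ with $\Gamma<B$, and use the notation above. By Corollary \ref{twelve}, $m$ is a unit multiple of $1$, $\sqrt{-3}$, $2$ or $2\sqrt{-3}$. By Corollary \ref{shortest} and Example \ref{eight}, the first case gives conclusion (1) and the second does not occur.

In the other two cases $H(2)$ is a quotient of $G$, so it is not $D_{10}$. Suppose $H(2)=A_5$. Then $G$ is icosahedral, so $\sqrt{-3}$ does not divide $m$, by \eqref{small} and Fact \ref{groups}(3). Thus $|m|=2$, and Theorem \ref{short} gives $[B:\Gamma]=12$. Hence $Y-K$ is $E$ or $S$, but neither has an icosahedral filling. We conclude from \eqref{small} that $H(2)=\ZZ/5$.

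Let $\Gamma_S<B$ be the preimage of $H(2)$, a subgroup of index $12$. A non-trivial torsion element of $B$ has trace $0$ or $\pm1$, and order $2$ or $3$. If it lay in $\Gamma_S$ it would therefore be trivial modulo $2$. But a matrix $I+2A$ of determinant $1$ has trace $2-4\det A$. So $\Gamma_S$ is torsion-free. Its stabilizer of $\infty$ is the group of translations by $2\OO$, which is killed by the surjection $\Gamma_S\to\ZZ/5$. Thus $\HH/\Gamma_S$ is not a knot complement in $S^3$, and by Example \ref{sister} it is $S$.

The element $m$ is primitive in the lattice $2\OO$. So the cover $Y-K\to S$ extends to an unbranched cover from $Y$ to the Dehn filling $S(m)$. This makes $G$ a subgroup of the finite group $G_S=\pi_1S(m)$, with index equal to the degree of the cover. By Lemma \ref{normal} we have $G_S=GC$, where $C$ is the cyclic group generated by the core of the filling. Also, $5$ divides $|G|$. Example \ref{sister} leaves three possibilities.
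\begin{itemize}
\item If $S(m)=L(5,1)$, then $G=G_S$ and conclusion (2) holds.
\item If $S(m)=L(10,3)$, then $G=\ZZ/5$, because $H_1(Y)$ has odd order. By Example \ref{double}, conclusion (3) holds.
\item If $G_S=T^*\times\ZZ/5$, then $G=G_0\times\ZZ/5$, where $T^*$ is the product of $G_0$ and a cyclic subgroup. Elements of $T^*$ have order at most $6$, so $|G_0|\ge4$. The proper subgroups of $T^*$ of order at least $4$ are $\ZZ/4$, $\ZZ/6$ and $Q_8$, and each has abelianization of even order. So $G=G_S$ and conclusion (2) holds.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}
Let $Y$ be a spherical $3$-manifold with first homology of odd order, other than the four in Theorem \ref{main}. The least number of components of an arithmetic link in $Y$ is two.
\end{corollary}

\begin{proof}
Only the well-known upper bound remains. The Whitehead link complement is arithmetic, and both the solid torus and the trefoil exterior are obtained by filling one of its cusps. Every lens space is a filling of the solid torus. A tetrahedral or icosahedral manifold is Seifert fibered over $S^2(2,3,3)$ or $S^2(2,3,5)$, and removing the last exceptional fiber leaves the trefoil exterior.
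\end{proof}

\begin{theorem}\label{finite}\FiniteStatement\end{theorem}

\begin{proof}
By Proposition \ref{eisenstein} we have $d=3$, and by Lemma \ref{six} there are finitely many possibilities for $m$. The group $B$ has finitely many subgroups of index $12$, so assume $[B:\Gamma]>12$. We claim that for some ideal $\fa$ of norm at most $9$, the preimage $\Gamma_0$ of $H(\fa)$ contains no rotation fixing $\infty$.

Such a rotation has order $3$ modulo $2$, modulo $3$, and modulo a prime of norm $7$. If $|m|\le2$, take $\fa=(2)$ and apply Theorem \ref{short}. If $2$ divides $m$, take $\fa=(2)$ again: $G$ is not icosahedral by Theorem \ref{main}, so $H(2)$ is $\ZZ/5$ or $D_{10}$. If $3$ divides $m$, take $\fa=(3)$, for which $H(\fa)$ acts freely on $X(\fa)$ by Lemma \ref{divisors}(2). In the remaining cases, Lemma \ref{divisors}(1) shows that a prime $\fa$ of norm $7$ divides $m$. Since $G$ is not octahedral, $H(\fa)=D_8$. This proves the claim.

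There are finitely many pairs $(\Gamma_0,m)$. By Lemma \ref{normal}, each determines the finite-index subgroup $\Delta$ of $\Gamma_0$. Since $\Gamma$ lies between $\Delta$ and $\Gamma_0$, there are finitely many pairs $(\Gamma,m)$, and these determine the pairs $(Y,K)$.
\end{proof}

\section{Questions}\label{questions}

An octahedral group maps onto neither $V_4$ nor $A_4$, so in that case $\sqrt{-3}$ does not divide $m$. The proof of Theorem \ref{finite} therefore fails for octahedral manifolds only when $|m|=\sqrt7$ and $H(m)=S_4$. Meridians of this length are too long for the argument of Lemma \ref{aligned}.

\begin{question}
Does any one-cusped manifold covering $\HH/B_3$ have a finite filling along a slope of length $\sqrt7$?
\end{question}

When $H_1(Y)$ has even order, one must also consider arithmetic groups that lie in no Bianchi group. We have not treated these.

\begin{question}
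Do only finitely many spherical $3$-manifolds contain an arithmetic knot?
\end{question}

Finally, Theorem \ref{main} proves the conjecture of \cite{BR05} only for homology spheres with finite fundamental group. The bound $|m|\le6$ holds in any Seifert fibered homology sphere, but the fundamental groups of the aspherical ones have many more finite quotients than Section \ref{congruence} allows.

\begin{question}
Are $S^3$ and $\Sigma(2,3,7)$ the only Seifert fibered integral homology spheres that contain an arithmetic knot?
\end{question}

\end{document}
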